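\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[A critical exponent for weighted mean matrices]{A critical exponent for $l^p$ norms of weighted mean matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A30; Secondary 26D15}
\keywords{Hardy's inequality, weighted mean matrices, critical exponent}

\begin{abstract}
We show that for a class of weighted mean matrices, Cartlidge's bound for the $l^p$ norm holds precisely from a critical exponent on. As an application, we settle the remaining cases of an inequality of Bennett for the weights $n^{\alpha}$. For $0<\alpha<1$ it holds if and only if $p\geq p_*(\alpha)$, where $1<p_*(\alpha)\leq 1+\alpha(1-\alpha)/2$. In particular, it is always true for $p\geq 9/8$, while it is false for $p=11/10$, $\alpha=1/2$.
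\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Let $1<p<\infty$, and let $l^p$ denote the space of complex sequences ${\bf a}=(a_n)_{n\geq1}$ for which $\|{\bf a}\|_p=(\sum_n|a_n|^p)^{1/p}$ is finite. For a matrix $A$ we write $\|A\|_{p,p}=\sup_{\|{\bf a}\|_p\leq1}\|A{\bf a}\|_p$. Hardy's inequality \cite[Theorem 326]{HLP},
\begin{equation*}
 \sum_{n=1}^{\infty}\Big|\frac1n\sum_{k=1}^na_k\Big|^p\leq\Big(\frac p{p-1}\Big)^p\sum_{n=1}^{\infty}|a_n|^p,
\end{equation*}
is a sharp estimate of this norm for the matrix of arithmetic means. More generally, a positive sequence $(\lambda_n)_{n\geq1}$ generates a weighted mean matrix $A=(a_{n,k})$, which is lower triangular with
\begin{equation}
\label{wm}
 a_{n,k}=\lambda_k/\Lambda_n,\quad 1\leq k\leq n;\qquad \Lambda_n=\sum_{i=1}^n\lambda_i.
\end{equation}
We put $x_n=\Lambda_n/\lambda_n$, so that $x_1=1$ and $x_n>1$ for $n\geq2$. Cartlidge \cite{Car} (see \cite[p. 416, Theorem C]{B1}) proved that $\|A\|_{p,p}\leq p/(p-L)$ when $x_{n+1}-x_n\leq L<p$ for all $n$. Gao weakened the hypothesis as follows.

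\begin{theorem}[{\cite[Theorem 1.2]{G5}}]
\label{thmG}
Let $A$ be given by \eqref{wm} and let $0<L<p$. Then $\|A\|_{p,p}\leq p/(p-L)$, provided that
\begin{equation}
\label{gao}
 x_{n+1}\leq x_n\Big(1-\frac L{px_n}\Big)^{1-p}+\frac Lp,\qquad n\geq1.
\end{equation}
\end{theorem}

Further sufficient conditions can be found in \cite{G7} and \cite{G9}. The main test case for such results has been the inequality
\begin{equation}
\label{ben}
 \sum_{n=1}^{\infty}\Big|\frac1{\sum_{i=1}^ni^{\alpha}}\sum_{i=1}^ni^{\alpha}a_i\Big|^p\leq\Big(\frac{(\alpha+1)p}{(\alpha+1)p-1}\Big)^p\sum_{n=1}^{\infty}|a_n|^p,
\end{equation}
which Bennett (\cite[pp. 40--41]{B4}, \cite[p. 407]{B5}) stated without proof for all $p>1$, $(\alpha+1)p>1$. The cases $\alpha\leq0$ and $\alpha\geq1$ were deduced from Cartlidge's theorem by Bennett \cite{Be1} and Gao \cite{G}. For $0<\alpha<1$, inequality \eqref{ben} was proved for $p\geq2$ in \cite{G5}. The best result we know of is due to Gao and Zhao \cite{GZ}, who proved it when $p\geq1.35$ or $p\geq1/\alpha$. We shall see that the cases left open contain both true and false ones, and that a single curve separates them.

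Our starting point is a form of Theorem \ref{thmG} in which nothing is lost.

\begin{theorem}
\label{thm1}
Let $A$ be given by \eqref{wm} and let $0<L<p$. Then $\|A\|_{p,p}\leq p/(p-L)$ if and only if there is a positive sequence $(v_n)_{n\geq1}$ such that
\begin{equation}
\label{crit}
 (x_{n+1}-1)v_{n+1}\leq x_n^p\Big((x_n-1)v_n^{-1/(p-1)}+1-\frac Lp\Big)^{1-p}-1+\frac Lp,\qquad n\geq1.
\end{equation}
\end{theorem}

Condition \eqref{gao} is the case $v_n\equiv1$. We claim little novelty for Theorem \ref{thm1}. Its sufficiency part is a rescaling of the recursion in \cite[Section 2]{G9}, and its necessity part is in the spirit of Carleman's approach as described in \cite[Section 3]{G5}. The advantage of the present scaling is that one sequence $(v_n)$ can serve for different values of $p$. This leads to our main general result, which concerns the matrices for which Cartlidge's hypothesis is reversed.

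\begin{theorem}
\label{thm2}
Let $A$ be given by \eqref{wm}, let $L>0$, and suppose that
\begin{equation}
\label{rev}
 \delta_n:=x_{n+1}-x_n-L\geq0,\qquad n\geq1.
\end{equation}

{\rm (i)} If $p>\max(1,L)$, then $\|A\|_{p,p}\geq p/(p-L)$, and equality implies that
\begin{equation}
\label{nec}
 \sum_{n=1}^{\infty}\delta_n\prod_{k=2}^n\Big(1-\frac L{px_k}\Big)^p\leq\Big(\frac p{p-L}\Big)^{p-1}-1-\frac{(p-1)L}{2p}.
\end{equation}

{\rm (ii)} If $L\leq1$, then there is a $p_*\in[1,\infty]$ such that, for $1<p<\infty$,
\begin{equation*}
 \|A\|_{p,p}=\frac p{p-L}\quad\text{if and only if}\quad p\geq p_*.
\end{equation*}
Moreover, $p_*=1$ if and only if $\delta_n=0$ for all $n$.
\end{theorem}

Part (ii) fails for every $L>1$, as we show at the end of Section \ref{sec3}. The weights $n^{\alpha}$ with $0<\alpha<1$ satisfy \eqref{rev} with $L=1/(1+\alpha)$, and for them we locate the critical exponent.

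\begin{theorem}
\label{thm3}
For each $0<\alpha<1$ there is a number $p_*(\alpha)>1$ such that inequality \eqref{ben} holds for all ${\bf a}\in l^p$ when $p\geq p_*(\alpha)$, with the best possible constant, and fails for some ${\bf a}\in l^p$ when $1<p<p_*(\alpha)$. We have
\begin{equation}
\label{bounds}
 1+\frac{\alpha(1-\alpha)}{20\log(2/\alpha)}\leq p_*(\alpha)\leq1+\frac{\alpha(1-\alpha)}2
\end{equation}
and $p_*(1/2)>11/10$. Furthermore, with $\gamma$ denoting Euler's constant,
\begin{equation}
\label{asym}
 p_*(\alpha)=1+(\gamma+o(1))\frac{\alpha}{\log(1/\alpha)},\qquad\alpha\to0^+.
\end{equation}
\end{theorem}

Together with the known cases $\alpha\leq0$ and $\alpha\geq1$, this gives

\begin{cor}
Inequality \eqref{ben} holds whenever $p\geq9/8$ and $(\alpha+1)p>1$. The number $9/8$ cannot be replaced by $11/10$.
\end{cor}

We have no closed formula for $p_*(\alpha)$, but Theorem \ref{thm4} below determines it from $N$ steps of an explicit recursion with an error $O_{\alpha}(1/N)$. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec2} and \ref{sec3}. Section \ref{sec4} contains estimates for sums of powers, and Theorem \ref{thm3} is proved in Section \ref{sec5}.

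\section{Proof of Theorem \ref{thm1}}
\label{sec2}

In the rest of the paper we write
\begin{equation*}
 \ep=p-1,\qquad\theta=L/p,\qquad m=1-\theta,\qquad\delta_n=x_{n+1}-x_n-L,
\end{equation*}
so that $p/(p-L)=1/m$. For $x\geq1$ and $v>0$ we set
\begin{equation}
\label{defs}
 \rho=v^{1/\ep},\qquad\sigma=\sigma_p(x,v)=\frac x{(x-1)/\rho+m},\qquad\Phi_p(x,v)=x\sigma^{\ep}-m.
\end{equation}
Then \eqref{crit} reads $(x_{n+1}-1)v_{n+1}\leq\Phi_p(x_n,v_n)$. We call a positive sequence with this property \emph{admissible}. The value of $v_1$ plays no role.

Let $a_n\geq0$, $A_0=0$ and $A_n=\sum_{k=1}^n\lambda_ka_k/\Lambda_n$. H\"older's inequality, applied to the identity $x_nA_n=(x_n-1)A_{n-1}+a_n$, gives
\begin{equation}
\label{hold}
 \big(\Phi_p(x_n,v_n)+m\big)A_n^p\leq(x_n-1)v_nA_{n-1}^p+m^{-\ep}a_n^p,
\end{equation}
with equality when $n=1$ or $a_n=mv_n^{1/\ep}A_{n-1}$. If $(v_n)$ is admissible, we sum over $n$ to get
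\begin{equation}
\label{sum}
 m\sum_{n=1}^NA_n^p+\Phi_p(x_N,v_N)A_N^p\leq m^{-\ep}\sum_{n=1}^Na_n^p.
\end{equation}
As $\Phi_p(x_N,v_N)>0$, it follows that $\|A\|_{p,p}\leq1/m$.

Conversely, suppose that $\|A\|_{p,p}\leq1/m$ and define
\begin{equation}
\label{rec}
 v_1=1,\qquad v_{n+1}=\frac{\Phi_p(x_n,v_n)}{x_{n+1}-1}
\end{equation}
for as long as the terms are positive. Assume that $v_1,\ldots,v_N>0$ and $v_{N+1}\leq0$. Take $a_1=1$, $a_n=mv_n^{1/\ep}A_{n-1}$ for $2\leq n\leq N$, and $a_n=0$ for $n>N$. Then \eqref{sum} is an equality, so $\sum_{n=1}^NA_n^p\geq m^{-p}\|{\bf a}\|_p^p$. Since $A_{N+1}>0$, this is a contradiction. Hence \eqref{rec} defines an admissible sequence, and Theorem \ref{thm1} is proved.

We shall also need \eqref{crit} in the form of a perturbation of \eqref{gao}. For $x>1$ let $F_x(w)=\Phi_p(x,v)-\Phi_p(x,1)$, where $v=1+w/(x-1)>0$. Differentiation gives
\begin{equation}
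\label{der}
 F_x'(w)=\Big(\frac x{x-1+m\rho}\Big)^p,\qquad
 F_x''(w)=-\frac{pm\,x^p\rho^{1-\ep}}{\ep(x-1)(x-1+m\rho)^{p+1}}.
\end{equation}
Thus $F_x$ is increasing and concave. Put
\begin{align*}
 H(x)&=(1-\theta/x)^{-p}-1,\\
 G(x)&=x\big((1-\theta/x)^{-\ep}-1\big)-\ep\theta=\ep\int_0^{\theta}\big((1-u/x)^{-p}-1\big)\,du.
\end{align*}
Then $F_x'(0)=1+H(x)$ and $\Phi_p(x,1)=x-1+L+G(x)$. As the integrand above is convex,
\begin{equation}
\label{GH}
 \frac{\ep\theta L}{2x}\leq G(x)\leq\frac{\ep\theta}2H(x).
\end{equation}
In terms of $w_n=(x_n-1)(v_n-1)$, condition \eqref{crit} becomes
\begin{equation}
\label{wcrit}
 w_2+\delta_1\leq G(1);\qquad w_{n+1}+\delta_n\leq G(x_n)+F_{x_n}(w_n),\quad n\geq2.
\end{equation}
In particular, \eqref{gao} says that $\delta_n\leq G(x_n)$.

\section{Proof of Theorem \ref{thm2}}
\label{sec3}

The proof rests on two lemmas. The first confines admissible sequences to the region $\sigma\geq1$, and the second shows that $\Phi_p$ increases with $p$ in that region. Note that $\sigma_p(1,v)=1/m>1$, while for $x>1$,
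\begin{equation}
\label{region}
 \sigma_p(x,v)\geq1\quad\text{if and only if}\quad v\geq\Big(1+\frac L{p(x-1)}\Big)^{1-p}.
\end{equation}
By Bernoulli's inequality, these conditions imply that $(x-1)(v-1)\geq-\ep\theta$.

\begin{lemma}
\label{lem1}
If \eqref{rev} holds and $(v_n)$ is admissible, then $\sigma_p(x_n,v_n)\geq1$ for all $n$. Moreover, $\sum1/x_n=\infty$ and $\sum\delta_n/x_n<\infty$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm1}, the first column of $A$ lies in $l^p$. Hence $\lambda_1/\Lambda_n=\prod_{k=2}^n(1-1/x_k)$ tends to $0$, and $\sum1/x_n=\infty$. For $x>1$ we solve \eqref{defs} for $v$ and use Bernoulli's inequality to get
\begin{equation*}
 (x-1)v=(x-1)\sigma^{\ep}\Big(1+\frac{1-m\sigma}{x-1}\Big)^{-\ep}\geq\sigma^{\ep}(x-p+\ep m\sigma).
\end{equation*}
Write $\sigma_n=\sigma_p(x_n,v_n)$. As $x_{n+1}-p=x_n+\delta_n-pm$, admissibility now yields
\begin{equation*}
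 \sigma_n^{\ep}-\sigma_{n+1}^{\ep}\geq\frac{\delta_n\sigma_{n+1}^{\ep}+m\chi(\sigma_{n+1})}{x_n},\qquad\chi(\sigma)=1-p\sigma^{\ep}+\ep\sigma^p.
\end{equation*}
The function $\chi$ is non-negative on $[0,\infty)$ and vanishes only at $1$. So $\sigma_n$ decreases to a limit, and the right-hand side above is summable. Since $\sum1/x_n=\infty$, the limit must be $1$, and the lemma follows.
\end{proof}

\begin{lemma}
\label{lem2}
Fix $0<L\leq1$, $x\geq1$ and $v>0$. If $p_0>1$ and $\sigma_{p_0}(x,v)\geq1$, then $\sigma_p(x,v)\geq1$ for $p\geq p_0$, and $\Phi_p(x,v)$ is a non-decreasing function of $p\geq p_0$.
\end{lemma}

\begin{proof}
For $c>0$, both $1-1/p$ and $p\log(1+c/p)$ increase with $p$. Hence the lower bound for $v$ in \eqref{region} decreases with $p$, which gives the first assertion.

Put $a=\sigma/\rho$, so that $(x-1)a+m\sigma=x$. We have $\partial m/\partial p=\theta/p$ and $\partial\rho^{-1}/\partial p=(\log\rho)/(\ep\rho)$. Therefore
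\begin{align*}
 \sigma^{-\ep}\frac{\partial\Phi_p}{\partial p}
 &=x\log\sigma-(x-1)a\log\rho-\frac{\theta}p(\ep\sigma+\sigma^{-\ep})\\
 &=(x-1)a\log a+m\sigma\log\sigma-\frac{\theta}p(\ep\sigma+\sigma^{-\ep}).
\end{align*}
As $(x-1)a\log a\geq(x-1)(a-1)=1-m\sigma$, this is at least $\psi(\sigma)$, where
\begin{equation*}
 \psi(t)=1-mt+mt\log t-\frac{\theta}p(\ep t+t^{-\ep}).
\end{equation*}
Now $\psi(1)=0$ and
\begin{equation*}
 \psi'(t)=m\log t-\frac{\ep\theta}p(1-t^{-p})\geq(m-\ep\theta)\log t=(1-L)\log t.
\end{equation*}
Since $\sigma\geq1$, we conclude that
\begin{equation}
\label{dp}
 \frac{\partial\Phi_p}{\partial p}\geq(1-L)\int_1^{\sigma}\log t\,dt\geq0,
\end{equation}
as required.
\end{proof}

We now prove (i). If $\|A\|_{p,p}<p/(p-L)$, then $\|A\|_{p,p}\leq p/(p-L')$ for some $0<L'<L$. Theorem \ref{thm1} and Lemma \ref{lem1}, with $L'$ in place of $L$, then give both $\sum1/x_n=\infty$ and $\sum(L-L')/x_n<\infty$, which is absurd.

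Suppose next that $\|A\|_{p,p}=p/(p-L)$. Take an admissible sequence and put
\begin{equation*}
 z_n=w_n+\frac{\ep\theta}2,\qquad P_n=\prod_{k=2}^n(1-\theta/x_k)^p.
\end{equation*}
By \eqref{GH}, \eqref{wcrit} and the concavity of $F_x$, we have $z_{n+1}+\delta_n\leq(1+H(x_n))z_n$ for $n\geq2$. Equivalently, $P_n\delta_n\leq P_{n-1}z_n-P_nz_{n+1}$. Hence
\begin{equation*}
 \sum_{n=1}^NP_n\delta_n\leq G(1)+\frac{\ep\theta}2-P_Nz_{N+1}.
\end{equation*}
Lemma \ref{lem1} shows that $P_N\to0$ and $w_{N+1}\geq-\ep\theta$. Letting $N\to\infty$, we obtain \eqref{nec}.

For (ii), let $I$ be the set of $p>1$ with $\|A\|_{p,p}\leq p/(p-L)$. By (i), equality holds for $p\in I$. By the two lemmas, a sequence which is admissible for $p_0$ is admissible for all $p\geq p_0$. Also, $I$ is closed in $(1,\infty)$, because it is defined by inequalities between finite sums that are continuous in $p$. So $I=\{p>1:p\geq p_*\}$ for some $p_*\in[1,\infty]$.

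If all $\delta_n$ vanish, then $v_n\equiv1$ is admissible for every $p$, and $p_*=1$. If some $\delta_n>0$, then as $p\to1^+$ the left-hand side of \eqref{nec} stays away from $0$, while the right-hand side tends to $0$. Thus $p_*>1$, and Theorem \ref{thm2} is proved.

To see that $L\leq1$ is needed in (ii), let $L>1$ and choose the weights so that $\delta_1=e^L$ and $\delta_n=0$ for $n\geq2$. As $G(1)\to\infty$ when $p\to L^+$, the sequence $v_n\equiv1$ is admissible for $p$ near $L$. However, \eqref{nec} fails for all large $p$.

\section{Estimates for Sums of Powers}
\label{sec4}

From now on, $0<\alpha<1$, $\lambda_n=n^{\alpha}$ and $L=1/(1+\alpha)$, so that $1-L=\alpha L$. Define
\begin{equation*}
 t_n=1-\Big(\frac n{n+1}\Big)^{\alpha},\quad X_n=\frac{\alpha L}{t_n},\quad d_n=X_n-x_n,\quad\eta_n=X_{n+1}-X_n-L.
\end{equation*}
The relation $x_{n+1}=1+(1-t_n)x_n$ gives
\begin{equation}
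\label{drec}
 \delta_n=t_nd_n,\qquad d_{n+1}=d_n-\delta_n+\eta_n=\Big(\frac n{n+1}\Big)^{\alpha}d_n+\eta_n.
\end{equation}
The inequality $d_n\geq0$ is due to Levin and Ste\v ckin \cite[p. 18]{LS}. We need a quantitative version of it.

\begin{lemma}
\label{lem3}
The sequence $n^{\alpha}d_n$ is positive, non-decreasing and bounded. For $n\geq1$,
\begin{gather}
\label{e1}
 0\leq\eta_n\leq\frac{1-\alpha}{12n(n+2)},\qquad L(n+\alpha)\leq x_n\leq X_n\leq Ln+\frac12,\\
\label{e2}
 d_n\leq\frac{(1-\alpha)L}2,\qquad\frac{\alpha d_n}{n+1}\leq\delta_n\leq\frac{\alpha d_n}n.
\end{gather}
Moreover,
\begin{gather}
\label{e3}
 \delta_1\geq0.053\,\alpha(1-\alpha),\qquad\frac{4d_2}{1-\alpha}\geq1.86L^2,\\
\label{e4}
 \frac{2(\alpha Ld_2+\delta_1)}{\alpha(1-\alpha)L}\leq1.8412L-0.2943.
\end{gather}
\end{lemma}

\begin{proof}
Let $\ell_n=\log(1+1/n)$ and
\begin{equation*}
 \beta(z)=\frac1{1-e^{-z}}-\frac1z-\frac12=\sum_{k=1}^{\infty}\frac{2z}{z^2+4\pi^2k^2},\qquad\omega(z)=L\big(\beta(z)-\alpha\beta(\alpha z)\big).
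\end{equation*}
From $n+1=1/\ell_n+1/2+\beta(\ell_n)$ and $\alpha/t_n=1/\ell_n+\alpha/2+\alpha\beta(\alpha\ell_n)$ we get
\begin{equation*}
 X_n=Ln+\tfrac12-\omega(\ell_n).
\end{equation*}
With $r_k=sz^2/(4\pi^2k^2)$, we have
\begin{equation*}
 \omega'(z)=L\int_{\alpha^2}^1\frac{\partial}{\partial s}\big(s\beta'(z\sqrt s)\big)\,ds=L\int_{\alpha^2}^1\sum_{k=1}^{\infty}\frac1{2\pi^2k^2}\cdot\frac{1-3r_k}{(1+r_k)^3}\,ds.
\end{equation*}
For $0<z\leq1$, the last fraction is at most $1$ and at least $1-6r_k\geq1-z^2/6$. Hence
\begin{equation}
\label{om}
 \frac{1-\alpha}{12}\Big(1-\frac{z^2}6\Big)\leq\omega'(z)\leq\frac{1-\alpha}{12},\qquad\omega(0)=0.
\end{equation}
As $\eta_n=\omega(\ell_n)-\omega(\ell_{n+1})$ and $\ell_n-\ell_{n+1}\leq1/(n(n+2))$, the bounds for $\eta_n$ follow, and so does $X_n\leq Ln+1/2$.

Since $\delta_1=2^{-\alpha}-L>0$, we have $d_1>0$, and \eqref{drec} gives the assertions on $n^{\alpha}d_n$. In particular every $\delta_n$ is positive, so $x_n\geq1+L(n-1)=L(n+\alpha)$. This proves \eqref{e1}. Next, \eqref{e2} follows from \eqref{e1}, on noting that $t_n\leq\alpha\ell_n\leq\alpha/n$ and $X_n\leq L(n+1)$.

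Now let $h(\alpha)=(1+\alpha)2^{-\alpha}$. Then $h(0)=h(1)=1$, and we write
\begin{equation*}
 \delta_1=L(h(\alpha)-1)=\alpha(1-\alpha)L\varphi.
\end{equation*}
On $[0,1]$ we have $-h''\geq(1-\log2)\log2>0.212$. So $\varphi\geq0.106$, which gives the first part of \eqref{e3}. We also have $h^{(4)}<0$ on $[0,1]$, so $h$ lies below its cubic Hermite interpolant with double nodes at $0$ and $1$. This means that
\begin{equation*}
 2\varphi\leq2(1-\log2)(1-\alpha)+(2\log2-1)\alpha\leq0.6138-0.2274\alpha.
\end{equation*}
By \eqref{om}, the number $b=2\omega(\ell_2)/(1-\alpha)$ lies in $[0.0669,0.0676]$. Since $x_2=1+L+\delta_1$, we have $d_2=(1-\alpha)(L-b)/2-\delta_1$. Therefore
\begin{align*}
 \frac{4d_2}{(1-\alpha)L^2}&\geq(1+\alpha)(2-1.228\alpha+0.454\alpha^2)-0.136(1+\alpha)^2\\
 &=1.864+\alpha(0.5-0.91\alpha+0.454\alpha^2)\geq1.86,
\end{align*}
the last quadratic having no real root. Finally, the left-hand side of \eqref{e4} equals $L(1+2\varphi)-b$, and \eqref{e4} follows on using $\alpha L=1-L$.
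\end{proof}

\section{Applications to Bennett's Inequality}
\label{sec5}

We now prove Theorem \ref{thm3}. By Lemma \ref{lem3} we have $\delta_n>0$ for all $n$, and $L<1$. So Theorem \ref{thm2} gives the existence of $p_*(\alpha)\in(1,\infty]$ and the sharpness of the constant in \eqref{ben}. It remains to estimate $p_*(\alpha)$.

\subsection{The upper bound}
Let $\ep=\alpha(1-\alpha)/2$, so that $p=(2-\alpha)(1+\alpha)/2\leq9/8$. As $(1+\alpha)p=1+\alpha+\alpha(1-\alpha^2)/2\leq2$, we have $m\leq1/2\leq\theta$. Theorem \ref{thmG} does not suffice here, since for $\alpha=1/2$ one has $\delta_2>0.02>G(x_2)$. Instead, for $n\geq2$ we take
\begin{equation*}
 w_n=\alpha Ld_n-\frac{\kappa\ep\theta}2=\frac{\ep\theta}2(E_n-\kappa),\qquad\kappa=1-\frac{\alpha}5,\quad E_n=\frac{4pd_n}{1-\alpha}.
\end{equation*}
By Lemma \ref{lem3} and the inequality $\kappa(1+\alpha)^2\leq3.2$,
\begin{equation}
\label{E}
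 \frac{\kappa}n\leq1.86L^2\Big(\frac2n\Big)^{\alpha}\leq\frac{E_n}p,\qquad E_n\leq2pL=2-\alpha.
\end{equation}
Since $x_n-1\geq L(n-1)$, the numbers $s_n=E_n-\kappa$ and $v_n=1+w_n/(x_n-1)$ satisfy
\begin{equation}
\label{s}
 -\frac{\kappa(n-1)}n\leq s_n\leq1-\frac{4\alpha}5,\qquad|v_n-1|\leq\frac{\ep|s_n|}{2(n-1)}.
\end{equation}
In particular $v_n\geq31/32>0$. The next two lemmas verify \eqref{wcrit}, and hence prove the upper bound in \eqref{bounds}.

\begin{lemma}
With the above choices, $w_2+\delta_1\leq G(1)$.
\end{lemma}

\begin{proof}
For fixed $L$, the quantity
\begin{equation*}
 \frac{G(1)}{\ep L}=\frac1p\int_0^1\big((1-Lu/p)^{-p}-1\big)\,du
\end{equation*}
decreases with $p$. It is therefore at least its value at $p=9/8$, namely
\begin{equation*}
 g(L)=\frac8L\Big(\Big(1-\frac{8L}9\Big)^{-1/8}-1\Big)-\frac89.
\end{equation*}
Also $\kappa/(2p)\geq4\kappa/9=8/15-4/(45L)$. By \eqref{e4}, it is enough to show that
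\begin{equation*}
 D(L):=g(L)+\frac8{15}-\frac4{45L}-1.8412L+0.2943\geq0,\qquad\frac12\leq L\leq1.
\end{equation*}
The Taylor coefficients of $g$ at $0$ are non-negative, and those of $L^2,\ldots,L^5$ exceed $0.279$, $0.194$, $0.142$, $0.108$. Hence $D''\geq1.83-64/45>0.4$ on $[1/2,1]$. From $(45/17)^{1/8}=1.129393\ldots$ we find that $D(0.7)>0.0016$ and $0<D'(0.7)<0.025$. Thus $D\geq0.0016-0.025^2/0.8>0$.
\end{proof}

\begin{lemma}
With the above choices, $w_{n+1}+\delta_n\leq G(x_n)+F_{x_n}(w_n)$ for $n\geq2$.
\end{lemma}

\begin{proof}
Write $x=x_n$, $s=s_n$, $G=G(x)$, $H=H(x)$ and $y=x-\theta$. By \eqref{e1}, $1\leq y\leq Ln$. Taylor's formula and \eqref{der} give
\begin{equation*}
 F_x(w_n)\geq(1+H)w_n-Q,\qquad Q=\frac{\ep\theta L\,Mms^2(1+H)}{8(x-1)y},
\end{equation*}
where $M$ is the maximum of $\rho^{1-\ep}\big(y/(x-1+m\rho)\big)^{p+1}$ for $\rho$ between $1$ and $v_n^{1/\ep}$. By \eqref{drec}, $w_{n+1}-w_n+\delta_n=L\delta_n+\alpha L\eta_n$. So it is enough to prove that
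\begin{equation*}
 L\delta_n+\alpha L\eta_n+\Big(\frac{\ep\theta}2H-G\Big)+Q\leq H\Big(\alpha Ld_n+\frac{\alpha\ep\theta}{10}\Big).
\end{equation*}
Here $H=(1+\theta/y)^p-1\geq L/y$ and $\alpha Ld_n=X_n\delta_n\geq(y+\theta)\delta_n$. After inserting these bounds we cancel $L\delta_n$ and multiply by $R=2y(n+1)/(\ep\theta L)$. As $2(n+1)\delta_n/\ep\geq E_n/p$ by \eqref{e2}, it remains to show that
\begin{equation}
\label{goal}
 R\alpha L\eta_n+R\Big(\frac{\ep\theta}2H-G\Big)+RQ\leq\frac{E_n}p+\frac{\alpha(n+1)}5.
\end{equation}

By \eqref{e1} and $y\leq Ln$, the first term is at most $p(n+1)/(3(n+2))$. For the second, we expand $H$ and $G$ in powers of $\theta/x$. The ratios of consecutive coefficients are $(p+k)/(k+1)\leq(p+1)/2$ and $(p+k)/(k+2)\geq(p+1)/3$ respectively, where $k\geq1$. Comparison with geometric series gives
\begin{equation*}
 H\leq\frac L{x-(p+1)\theta/2},\qquad G\geq\frac{\ep\theta L/2}{x-(p+1)\theta/3}.
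\end{equation*}
Put $\nu=n-1+\alpha\geq1$ and $Y=y/\theta$. Then $Y\geq p\nu+\ep$ by \eqref{e1}, and so
\begin{align*}
 \frac R{n+1}\Big(\frac{\ep\theta}2H-G\Big)&\leq\frac{\ep}{2Y-\ep}+\frac{1-\ep}{3Y+1-\ep}\\
 &\leq\frac{\ep}{2p\nu}+\frac{1-\ep}{p(3\nu+1)}\leq\frac1{3\nu+1}.
\end{align*}
The first two terms of \eqref{goal} thus add up to at most $T_n+\ep/3$, where
\begin{equation*}
 T_n=\frac{n+1}{3(n+2)}+\frac{n+1}{3n-2+3\alpha}.
\end{equation*}
This is a convex function of $\alpha$, whose values at $\alpha=0$ and $\alpha=1$ are
\begin{equation*}
 \frac23+\frac{2n+12}{3(n+2)(3n-2)}\qquad\text{and}\qquad\frac23+\frac{3-n}{3(n+2)(3n+1)}.
\end{equation*}
It follows that
\begin{equation}
\label{T}
 T_n\leq1-0.32\alpha\quad(n\geq2),\qquad T_n\leq0.84-0.17\alpha\quad(n\geq3).
\end{equation}
For the third term, $1+H\leq x/(x-L)\leq(n+\alpha)/(n-1+\alpha)$ gives
\begin{equation}
\label{Q}
 RQ\leq\frac{Mm(1+\alpha)s^2}4\cdot\frac{(n+1)(n+\alpha)}{(n-1)(n-1+\alpha)}.
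\end{equation}

\emph{Case 1: $s\geq0$.} By \eqref{s}, $M\leq v_n^{1/\ep}\leq e^{s/2}$ and $s\leq S:=1-4\alpha/5$. The last factor in \eqref{Q} is largest at $n=2$, and $pm=\ep+\alpha L\leq3\alpha L/2$. Hence
\begin{equation*}
 pRQ\leq\frac{9\alpha}4s^2e^{s/2}\leq\frac{45}{16}\cdot\frac{S(1-S)}{1-S/2}\,s\leq\frac{45}{16}(6-4\sqrt2)s\leq s.
\end{equation*}
Also, \eqref{T} and $\ep\leq\alpha/2$ give
\begin{equation*}
 T_n+\frac{\ep}3\leq1+\frac{2\alpha}5-\ep\leq\frac{\kappa}p+\frac{3\alpha}5.
\end{equation*}
As $E_n=\kappa+s$, these two estimates prove \eqref{goal}.

\emph{Case 2: $s<0$.} For $\rho\leq1$, the arithmetic-geometric mean inequality gives $x-1+m\rho\geq y\rho^{m/y}\geq y\rho^{1/2}$. Hence $M\leq v_n^{-3/2}\leq(32/31)^{3/2}<1.05$. By \eqref{s}, \eqref{Q} and $m\leq1/2$,
\begin{equation*}
 RQ\leq\frac{1.05}8J,\qquad J=(1+\alpha)\kappa^2\frac{(n^2-1)(n+\alpha)}{n^2(n-1+\alpha)}.
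\end{equation*}
The function $(1+\alpha)\kappa^2$ increases to $1.28$ on $[0,1]$. So $J\leq1.28(n+1)/n<1.71$ for $n\geq3$, and $J=\frac34(2+\alpha)\kappa^2\leq1.71$ for $n=2$. As $\ep\leq1/8$, we get $RQ+\ep/3<0.27$. By \eqref{E}, it now suffices to show that
\begin{equation}
\label{last}
 T_n+0.27\leq1.86L^2(2/n)^{\alpha}+\alpha(n+1)/5.
\end{equation}
For $n=2$ this follows from \eqref{T} and
\begin{equation*}
 \frac{1.86}{(1+\alpha)^2}+0.92(1+\alpha)\geq3(1.86\cdot0.46^2)^{1/3}>2.19.
\end{equation*}
For $n\geq3$, the inequality $z\geq0.6(1+\log(z/0.6))$ shows that the right-hand side of \eqref{last} is at least
\begin{equation*}
 0.6(1+\log3.1)-1.2\log(1+\alpha)+\alpha\Big(\frac{n+1}5-0.6\log\frac n2\Big).
\end{equation*}
The first term exceeds $1.27$. The tangent line at $\alpha=2/3$ gives $1.2\log(1+\alpha)\leq0.14+0.72\alpha$. The last bracket is smallest at $n=3$, where it exceeds $0.55$. So the whole expression is at least $1.13-0.17\alpha$, and \eqref{last} follows from \eqref{T}.
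\end{proof}

\subsection{The lower bounds}
Let $p=p_*(\alpha)$. By \eqref{nec}, $1+\delta_1\leq m^{-\ep}$. As $m\geq\alpha L\geq\alpha/2$, we deduce from \eqref{e3} that
\begin{equation*}
 \ep\log(2/\alpha)\geq\log\big(1+0.053\,\alpha(1-\alpha)\big)\geq\alpha(1-\alpha)/20.
\end{equation*}
This completes the proof of \eqref{bounds}.

Next let $\alpha=1/2$ and $p=11/10$. The right-hand side of \eqref{nec} is
\begin{equation*}
 (33/13)^{1/10}-1-1/33<0.0674.
\end{equation*}
To six decimal places, $x_2,\ldots,x_5$ are $1.707107$, $2.393847$, $3.073132$, $3.748693$. With $P_n$ as in Section \ref{sec3}, we obtain $d_4>0.084$ and the following lower bounds:
\begin{equation*}
\begin{array}{c|cccc}
 n&1&2&3&4\\ \hline
 \delta_n&0.0404&0.0200&0.0126&0.0088\\
 P_n&1&0.617&0.447&0.351
\end{array}
\end{equation*}
Thus $\sum_{n=1}^4P_n\delta_n>0.0614$. For $n\geq5$, Lemma \ref{lem3} gives
\begin{equation*}
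 \delta_n\geq\frac{d_4}{(n+1)\sqrt n},\qquad P_n\geq P_4\prod_{k=5}^n\Big(1-\frac L{x_k}\Big)\geq\frac{4.5P_4}{n+1/2}.
\end{equation*}
By the arithmetic-geometric mean inequality, $(n+1)(n+1/2)\sqrt n\leq(n+0.6)^{5/2}$. Hence
\begin{equation*}
 \sum_{n=5}^{\infty}P_n\delta_n\geq4.5P_4d_4\int_{5.6}^{\infty}u^{-5/2}\,du>0.0066.
\end{equation*}
So the left-hand side of \eqref{nec} exceeds $0.068$, and $p_*(1/2)>11/10$.

\subsection{The asymptotic formula}
Let $c_n=1-n\log(1+1/n)>0$ and $\gamma_n=\sum_{k\geq n}c_k/k$, so that $\gamma_1=\gamma$. Suppose that $\alpha\to0^+$ with $0<\ep\leq\alpha/2$. Then $\alpha/2\leq m\leq2\alpha$, so both $G(1)$ and the right-hand side of \eqref{nec} are $(1+o(1))\ep\log(1/\alpha)$. For fixed $n$ we have $x_n\to n$, $P_n\to1/n$ and $\delta_n/\alpha=L-x_nt_n/\alpha\to c_n$. Taking $p=p_*(\alpha)$ in \eqref{nec} and applying Fatou's lemma, we get
\begin{equation*}
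 \liminf_{\alpha\to0^+}\frac{(p_*(\alpha)-1)\log(1/\alpha)}{\alpha}\geq\sum_{n=1}^{\infty}\frac{c_n}n=\gamma.
\end{equation*}

For the other direction, fix $c>\gamma$ and let $\ep=c\alpha/\log(1/\alpha)$. Fix $N\geq3$ with $2/(N-1)<c-\gamma$, and put $w_n=\alpha(n-1)Z_n$, where
\begin{equation*}
 Z_n=\gamma_n+\frac1{N-1}+\frac1{nN}\quad(2\leq n<N),\qquad Z_n=\frac1{n-1}\quad(n\geq N).
\end{equation*}
The sequence $(Z_n)$ is decreasing, and
\begin{equation}
\label{Z}
 Z_2+c_1<c,\qquad Z_{n+1}+c_n/n<Z_n\quad(2\leq n<N).
\end{equation}
We check \eqref{wcrit} for small $\alpha$. Its first inequality follows from \eqref{Z}, since $G(1)/\alpha\to c$. For $n\geq2$,
\begin{equation*}
 mv_n^{1/\ep}\leq2\alpha\exp\Big(\frac{\alpha Z_2}{\ep L}\Big)=2\alpha^{1-(1+\alpha)Z_2/c}.
\end{equation*}
Hence $u_n=1-mv_n^{1/\ep}$ tends to $1$ uniformly in $n$. By concavity, \eqref{der} and $x_n\leq n$,
\begin{equation*}
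 F_{x_n}(w_n)\geq w_nF_{x_n}'(w_n)=w_n\Big(1-\frac{u_n}{x_n}\Big)^{-p}\geq\frac{nw_n}{n-u_n}.
\end{equation*}
So it is enough that $w_{n+1}+\delta_n\leq nw_n/(n-u_n)$. For the finitely many $n<N$, this follows from \eqref{Z} on dividing by $\alpha n$ and letting $\alpha\to0^+$. For $n\geq N$ we have $w_n=\alpha$, and $\delta_n\leq\alpha/(2n)$ by \eqref{e2}, so it holds once $u_n\geq1/2$. Thus $p_*(\alpha)\leq1+c\alpha/\log(1/\alpha)$ for small $\alpha$. This proves \eqref{asym} and completes the proof of Theorem \ref{thm3}.

\subsection{A formula for the critical exponent}
Let $v_n(p)$ be given by the recursion \eqref{rec}. For $N\geq2$, let $I_N$ be the set of $p>1$ such that
\begin{equation*}
 v_n(p)\geq\Big(1+\frac L{p(x_n-1)}\Big)^{1-p},\qquad2\leq n\leq N,
\end{equation*}
and let $p_N=\inf I_N$. If $p\in I_N$ and $p'>p$, then Lemma \ref{lem2} and induction give $v_n(p')\geq v_n(p)$ for $n\leq N$, and so $p'\in I_N$. Thus $I_N$ is a half-line, and $p_N$ can be found by bisection.

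\begin{theorem}
\label{thm4}
For $0<\alpha<1$ there is a constant $C(\alpha)$ such that
\begin{equation*}
 p_N\leq p_*(\alpha)\leq p_N+C(\alpha)/N,\qquad N\geq2.
\end{equation*}
\end{theorem}

\begin{proof}
Write $p_*=p_*(\alpha)$ and $w_n(p)=(x_n-1)(v_n(p)-1)$. By Section \ref{sec2} and Lemma \ref{lem1}, $p_*\in I_N$, which is the first inequality.

By Lemma \ref{lem3}, $\delta_n=O(n^{-1-\alpha})$. So by \eqref{GH} there is an $N_0\geq2$ such that $\delta_n\leq G(x_n)$ for all $n\geq N_0$ and all $p$ near $p_*$. We claim that $w_n(p_*)\leq0$ for $n\geq N_0$. Otherwise, by continuity, the sequence $v_1(p),\ldots,v_{n-1}(p),1,1,\ldots$ would be admissible for some $p<p_*$.

Now let $N\geq N_0$, let $p\in I_N$ with $p\leq p_*$, and put $\Delta_n=w_n(p_*)-w_n(p)$. By the claim and the remark after \eqref{region}, $\Delta_N\leq\ep\theta\leq1$. By \eqref{dp} with $x=1$, we have $\Delta_2\geq C_1(p_*-p)$ for some $C_1=C_1(\alpha)>0$. Lemma \ref{lem2} and concavity give
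\begin{equation*}
 \Delta_{n+1}\geq F_{x_n}'(w_n(p_*))\Delta_n,\qquad2\leq n<N,
\end{equation*}
where $F$ is formed with the exponent $p_*$. These factors are positive and do not depend on $p$. For $n\geq N_0$ they are at least $F_{x_n}'(0)\geq1+L/x_n\geq(n+2)/(n+1)$. Hence $1\geq\Delta_N\geq C_2N(p_*-p)$ with $C_2=C_2(\alpha)>0$. Letting $p\to p_N$, and enlarging the constant to cover $N<N_0$, we obtain the second inequality.
\end{proof}

\end{document}
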